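# Safe Learning Rates for Generalized Linear Regression: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Heide, Kirichenko, Mehta and Grünwald proved that a misspecified exponential family satisfies the central condition if the true distribution has exponential tails, and that the best local learning rate is a ratio of two variances. We derive their full theorem from one elementary identity. Its three main claims follow by Fatou's lemma, one pointwise bound, and dominated convergence. The proof gives an explicit learning rate and carries over to generalized linear models (GLMs), where it yields concentration of generalized Bayes without appeal to any general convergence theorem.

## 1 INTRODUCTION

When the model is wrong, a Bayesian posterior may fail to find even the model's best approximation to the truth (Grünwald and Langford, 2007; Grünwald and van Ommen, 2017). One repair is to raise the likelihood to a power $\eta$, the *learning rate*. Building on Zhang (2006), Grünwald and Mehta (2020) show that this works for $\eta<\bar\eta$ if the problem satisfies the $\bar\eta$-*central condition* and the prior is adequate.

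De Heide, Kirichenko, Mehta and Grünwald (2020), HKMG from now on, verify this condition for exponential families in their main result (their Theorem 2), and then deduce it for GLMs. The statement also appears as Proposition 12 in an arXiv version of Grünwald and Mehta (2020). HKMG's proof, the only one of the full theorem that we know, differentiates $\theta\mapsto \mathbf E[e^{-\eta L_\theta}]$ twice, where $L_\theta$ is the excess loss. It then analyzes two separate expansions of this function. This raises two questions: (1) Can a single calculation give all parts of the theorem? (2) Can it also shorten the route from the theorem to posterior concentration?

The answer to both is yes. We (a) expand the exponential *before* taking expectations and keep the remainder exactly. The remainder is nonnegative, has an obvious pointwise limit, and is dominated when the tails are exponential, and these three facts prove the theorem. We then (b) apply the same expansion to GLMs, obtaining an inequality strong enough that (c) concentration follows from Jensen's inequality.

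The ingredients are classical. Expanding $e^u$ to second order underlies Bernstein's inequality, and van Erven et al. (2015) use this device to relate the Bernstein and central conditions for bounded losses. Balázs et al. (2016, Lemma 3) and Grünwald et al. (2023) have related results for unbounded losses, and our proof of part (ii) below is an argument of this familiar type. Grünwald et al. (2024) obtain a similar variance comparison for e-variables by differentiating log-partition functions. Our contribution is to show that the exact remainder, divided by $(\theta-\theta^*)^2$, gives all of HKMG's theorem, including both sides of the sharp threshold.

Section 2 fixes notation, and Section 3 states the results and compares the two proofs. The proofs are in the appendices. Appendix A.1 contains the complete proof of the main theorem.

## 2 THE SETTING

A learning problem consists of a distribution $P$ for an outcome $Z$, a model $\mathcal F$, and losses $\ell_f(Z)$ for $f\in\mathcal F$. We always use the (conditional) log loss, and $\mathbf E$ denotes expectation under $P$. If $f^*$ minimizes the risk, the *excess loss* of $f$ is $L_f:=\ell_f-\ell_{f^*}$.

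**Definition 1** (Central condition; van Erven et al., 2015). For $\bar\eta>0$, the $\bar\eta$-*central condition* holds if $\mathbf E[e^{-\bar\eta L_f}]\le 1$ for every $f\in\mathcal F$.

### 2.1 Exponential Families

Consider a nondegenerate natural exponential family
$$p_\theta(y)=\exp\bigl(\theta y-F(\theta)+r(y)\bigr),\qquad \theta\in\bar\Theta:=\{\theta:F(\theta)<\infty\}.$$
We use one textbook fact (Barndorff-Nielsen, 1978): on the interior of $\bar\Theta$, the function $F$ is smooth, and $P_\theta$ has mean $F'(\theta)$ and variance $F''(\theta)>0$.

Let $\Theta=[\underline\theta,\overline\theta]$, with $\underline\theta<\overline\theta$, lie in that interior, and put
$$\Delta:=\overline\theta-\underline\theta,\qquad b:=\max_\Theta|F'|,\qquad m:=\min_\Theta F''>0 .$$
Given tail constants $a>0$ and $\bar C<\infty$ (HKMG write $\eta^\circ$ for $a$), define
$$V:=\frac{8\bar C e^{ab}}{a^2},\qquad \eta_0:=\min\Bigl\{\frac{a}{2\Delta},\ \frac mV\Bigr\}. \tag{1}$$

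### 2.2 Generalized Bayes

For an i.i.d. sample $Z^n=(Z_1,\dots,Z_n)$, write $S_f:=\sum_{i=1}^n L_f(Z_i)$. Given a prior $\Pi_0$, the *information complexity* and the *$\eta$-generalized posterior* are
$$\mathrm{IC}_{n,\eta}:=-\frac1{\eta n}\log\int e^{-\eta S_f}\,d\Pi_0(f),\qquad d\Pi_n(f):=e^{\eta n\,\mathrm{IC}_{n,\eta}-\eta S_f}\,d\Pi_0(f). \tag{2}$$

## 3 LEARNING RATES FOR GLM BAYES

We begin with the main theorem. Its part (ii) is slightly more informative than the original, since the rate is explicit.

**Theorem 1** (Theorem 2 of HKMG). *Let $\mathcal F=\{p_\theta:\theta\in\Theta\}$, and let $Y\sim P$ have finite mean and variance $\sigma^2\in(0,\infty]$. Let $\theta^*$ minimize $D(P\|P_\theta)$ over $\bar\Theta$, and let $(\sigma^*)^2:=F''(\theta^*)$.*

*(1) Suppose that $\Theta$ is compact as in Section 2.1 and contains $\theta^*$.*

- *(i) The $\bar\eta$-central condition fails for every $\bar\eta>(\sigma^*)^2/\sigma^2$.*
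- *(ii) If $\mathbf E[e^{a|Y|}]\le\bar C$, then the $\eta_0$-central condition holds. For the given family, $\eta_0$ depends only on $a,\bar C,\underline\theta,\overline\theta$.*
- *(iii) Under the same tail assumption, for each $\delta>0$ there is an $\epsilon>0$ such that $\{p_\theta:|\theta-\theta^*|\le\epsilon\}$ satisfies the $\bar\eta$-central condition for all $0<\bar\eta\le(\sigma^*)^2/\sigma^2-\delta$.*

*(2) If instead $P$ is Gaussian and $\mathcal F$ is a full Gaussian location family, then the $\bar\eta$-central condition holds exactly when $\bar\eta\le(\sigma^*)^2/\sigma^2$.*

We use the optimality of $\theta^*$ only in the form "$\mathbf E[L_\theta]\ge0$ for all $\theta\in\bar\Theta$", which makes sense even if $P$ has no density. The tail assumption in (iii), which HKMG carry over from (ii), cannot be dropped: the central inequality at $\theta^*\pm\epsilon$ forces $\mathbf E[e^{\bar\eta\epsilon|Y|}]<\infty$.

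The proof rewrites $\mathbf E[e^{-\eta L_\theta}]\le1$ as the equivalent inequality $\eta\,\mathbf E[H_\theta]\le F''(\xi)$. Here $\xi$ lies between $\theta^*$ and $\theta$, and $H_\theta\ge0$ tends to $(Y-\mathbf E[Y])^2$ as $\theta\to\theta^*$. The table shows what this saves.

| Step | HKMG | Appendix A.1 |
|---|---|---|
| Set-up | Two differentiations under the expectation | A pointwise identity, integrated once |
| (i) | A case split on exponential moments, then the converse half of a limit formula (details omitted) | Fatou's lemma |
| (ii) | Expansion of the expectation, Cauchy–Schwarz, a fourth-moment bound, and upper and lower bounds on exponential moments | One pointwise bound |
| (iii) | A second, asymptotic expansion and an approximating sequence of rates | Dominated convergence with the same bound |

**The Central Condition for GLMs.** A GLM with link $g$, parameter set $\mathcal B\subset\mathbb R^d$ and covariate set $\mathcal X\subset\mathbb R^d$ has densities $p_\beta(y\mid x)=p_{\theta_x(\beta)}(y)$, where $F'(\theta_x(\beta))=g^{-1}(\langle\beta,x\rangle)$. We consider the following conditions.

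1. All $\theta_x(\beta)$ lie in one compact interval $\Theta$ as in Section 2.1.
2. $\mathbf E[e^{a|Y|}\mid X=x]\le\bar C$ for all $x\in\mathcal X$.
3. At least one of the following holds:
   - (a) $\mathbf E[Y\mid X]=g^{-1}(\langle\beta^*,X\rangle)$ for some $\beta^*\in\mathcal B$;
   - (b) the link is canonical, that is, $\theta_x(\beta)=\langle\beta,x\rangle$, the set $\mathcal B$ is convex, and $\beta^*$ minimizes the risk over $\mathcal B$.

**Proposition 1.** *Under Conditions 1–3, the excess risk $R(\beta):=\mathbf E[L_\beta]$ relative to $\beta^*$ is nonnegative, and for all $\beta\in\mathcal B$ and $0<\eta\le\eta_0$,*
$$\mathbf E[e^{-\eta L_\beta}]\le 1-\eta\Bigl(1-\frac{\eta}{\eta_0}\Bigr)R(\beta). \tag{3}$$
*In particular, the $\eta_0$-central condition holds.*

Case (a) contains HKMG's Proposition 1. They phrase Condition 1 in terms of the range of $g^{-1}$ and use it in the compact form above. Their bound on the derivative of $g^{-1}$ is not needed here.

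Case (b) costs two more lines, using the standard first-order optimality argument. It allows the conditional mean to be misspecified, which confirms for canonical links a possibility that HKMG raise after their proposition.

**Concentration for GLMs.** To bound the excess risk, HKMG combine the central condition with a *witness condition* and results of Grünwald and Mehta (2020), arriving at the rate $(\log n)^2/n$. Inequality (3) already contains the excess risk, so we can skip this step and save a logarithm. Inequalities of this form are known to suffice for fast rates (Zhang, 2006; Syring and Martin, 2020; Wu et al., 2023). We include the standard argument to make the whole chain self-contained.

**Corollary 1.** *Assume Conditions 1–3. Let $\bar\eta$ be any rate at which the central condition holds, for instance $\eta_0$. For $0<\eta<\bar\eta$,*
$$\mathbf E_{Z^n}\mathbf E_{\beta\sim\Pi_n}[R(\beta)]\ \le\ \frac{2\max\{1,2\eta/\eta_0\}}{1-\eta/\bar\eta}\ \mathbf E_{Z^n}[\mathrm{IC}_{n,\eta}]. \tag{4}$$
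*Suppose further that $g^{-1}$ is Lipschitz on $\{\langle\beta,x\rangle:\beta\in\mathcal B,x\in\mathcal X\}$, that $\mathbf E\|X\|<\infty$, and that $\Pi_0(\|\beta-\beta^*\|\le\rho)\ge(\kappa\rho)^d$ for some $\kappa>0$ and all $\rho\in(0,1]$. Then, for a constant $A$ independent of $n$,*
$$\mathbf E_{Z^n}[\mathrm{IC}_{n,\eta}]\le\frac An+\frac{d\log(n/\kappa)}{\eta n}. \tag{5}$$

## 4 FUTURE WORK

The rate $\eta_0$ is chosen for brevity of proof and can be far below the local threshold $(\sigma^*)^2/\sigma^2$. Sharp global rates for particular families would be useful. Proposition 1 also leaves open the case of a noncanonical link with a misspecified conditional mean, where the risk need not be convex in $\beta$.

## A PROOFS

### A.1 Proof of Theorem 1

Let $\theta\in\Theta$ with $t:=\theta-\theta^*\ne0$, so that $L_\theta=F(\theta)-F(\theta^*)-tY$. Since $\theta^*$ is an interior minimizer of $\mathbf E[L_\theta]$ over $\bar\Theta$, we have $F'(\theta^*)=\mathbf E[Y]$. Taylor's theorem for $F$ therefore gives nonrandom $\zeta,\xi$ between $\theta^*$ and $\theta$ with
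$$L_\theta=t\,(F'(\zeta)-Y),\qquad \mathbf E[L_\theta]=\tfrac12t^2F''(\xi). \tag{6}$$

Define $\phi$ by $e^u=1+u+\frac12u^2\phi(u)$ and $\phi(0)=1$. By Lagrange's form of the remainder, $e^{-|u|}\le\phi(u)\le e^{|u|}$. Setting $u=-\eta L_\theta$ and taking expectations, possibly infinite, yields
$$\mathbf E[e^{-\eta L_\theta}]=1+\frac{\eta t^2}{2}\Bigl(\eta\,\mathbf E[H_\theta]-F''(\xi)\Bigr),\qquad H_\theta:=(Y-F'(\zeta))^2\,\phi(-\eta L_\theta)\ge0 .$$
Hence
$$\mathbf E[e^{-\eta L_\theta}]\le1\quad\Longleftrightarrow\quad \eta\,\mathbf E[H_\theta]\le F''(\xi). \tag{7}$$
As $\theta\to\theta^*$ with $\eta$ fixed, $H_\theta\to(Y-\mathbf E[Y])^2$ pointwise and $F''(\xi)\to(\sigma^*)^2$.

*Part (i).* If the $\eta$-central condition holds, let $\theta\to\theta^*$ within $\Theta$ in (7). Fatou's lemma gives $\eta\sigma^2\le(\sigma^*)^2$.

*Part (ii).* Put $U:=|Y|+b$, so that $|Y-F'(\zeta)|\le U$ and $|L_\theta|\le|t|U$. Whenever $\eta|t|\le a/2$, the inequality $x^2\le2e^x$ at $x=aU/2\ge 0$ gives
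$$H_\theta\le U^2e^{aU/2}\le 8a^{-2}e^{aU}. \tag{8}$$
By (1), the right side has expectation at most $V$. For $\eta=\eta_0$ this applies to every $\theta\in\Theta\setminus\{\theta^*\}$, so $\eta_0\mathbf E[H_\theta]\le\eta_0V\le m\le F''(\xi)$, as (7) requires.

*Part (iii).* The claim does not involve $\Theta$, so we may enlarge $\Theta$ to have $\theta^*$ in its interior. Let $\eta:=(\sigma^*)^2/\sigma^2-\delta$, which we may assume positive. Bound (8) applies for all small $|t|$, so dominated convergence gives $\eta\,\mathbf E[H_\theta]\to\eta\sigma^2<(\sigma^*)^2$. By (7), there is an $\epsilon>0$ such that $\mathbf E[e^{-\eta L_\theta}]\le1$ whenever $|t|\le\epsilon$. For these $\theta$ and $0<\bar\eta\le\eta$, Jensen's inequality gives $\mathbf E[e^{-\bar\eta L_\theta}]\le(\mathbf E[e^{-\eta L_\theta}])^{\bar\eta/\eta}\le1$.

*Part (2).* Here $F''\equiv(\sigma^*)^2$ on $\mathbb R$. By (6), $L_\theta$ is Gaussian with mean $t^2(\sigma^*)^2/2$ and variance $t^2\sigma^2$. Thus $\log\mathbf E[e^{-\bar\eta L_\theta}]=\frac12\bar\eta t^2\bigl(\bar\eta\sigma^2-(\sigma^*)^2\bigr)$, which is nonpositive exactly when $\bar\eta\le(\sigma^*)^2/\sigma^2$. ∎

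### A.2 Proof of Proposition 1

Put $t:=\theta_X(\beta)-\theta_X(\beta^*)$, $W:=Y-F'(\theta_X(\beta^*))$ and $M:=\max_\Theta F''$. Then $|t|\le\Delta$, and Taylor's theorem for $F$ gives
$$\tfrac12mt^2-tW\ \le\ L_\beta\ \le\ \tfrac12Mt^2-tW .$$
In case (a), $\mathbf E[W\mid X]=0$, so $\mathbf E[tW]=0$. In case (b), replacing $\beta$ by $\beta^*+s(\beta-\beta^*)$, with $s\in(0,1]$, replaces $t$ by $st$. Optimality of $\beta^*$ gives $0\le\frac12Ms^2\Delta^2-s\,\mathbf E[tW]$, and dividing by $s$ and letting $s\downarrow0$ gives $\mathbf E[tW]\le0$. In both cases,
$$R(\beta)\ge\tfrac12m\,\mathbf E[t^2]\ge0. \tag{9}$$

The mean value theorem again gives $|L_\beta|\le|t|U$. So for $\eta\le\eta_0$, exactly as in (8),
$$e^{-\eta L_\beta}\le1-\eta L_\beta+\tfrac12\eta^2t^2\cdot8a^{-2}e^{aU}.$$
Take expectations, first given $X$ and then over $X$. By Condition 2 and (9),
$$\mathbf E[e^{-\eta L_\beta}]\le1-\eta R(\beta)+\tfrac12\eta^2V\,\mathbf E[t^2]\le1-\eta\Bigl(1-\frac{\eta V}{m}\Bigr)R(\beta).$$
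Since $V/m\le1/\eta_0$, this proves (3). ∎

## B EXCESS RISK WITHOUT THE WITNESS CONDITION

We prove Corollary 1. The bound $|L_\beta|\le\Delta U$ shows that $R$ is bounded and that $\mathrm{IC}_{n,\eta}$ is integrable.

*Proof of (4).* Fix $\beta$ and let $\eta_1:=\min\{\eta,\eta_0/2\}$. The convex function $\Lambda(s):=\mathbf E[e^{-sL_\beta}]$ satisfies $\Lambda(\bar\eta)\le1$ and, by (3), $\Lambda(\eta_1)\le1-\eta_1R(\beta)/2$. The point $\eta$ is a convex combination of $\eta_1$ and $\bar\eta$, with weight at least $1-\eta/\bar\eta$ on $\eta_1$. Therefore
$$\Lambda(\eta)\le1-cR(\beta)\le e^{-cR(\beta)},\qquad c:=\tfrac12\eta_1(1-\eta/\bar\eta).$$
By independence and Tonelli's theorem, $N:=\int e^{cnR(\beta)-\eta S_\beta}\,d\Pi_0(\beta)$ has expectation at most $1$. By Jensen's inequality and (2),
$$cn\,\mathbf E_{\Pi_n}[R]\le\log\mathbf E_{\Pi_n}[e^{cnR}]=\eta n\,\mathrm{IC}_{n,\eta}+\log N\le\eta n\,\mathrm{IC}_{n,\eta}+N-1 .$$
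Taking expectations over $Z^n$ and dividing by $cn$ gives (4).

*Proof of (5).* Let $G$ be the Lipschitz constant of $g^{-1}$. With $t$ as in A.2, the bound $F''\ge m$ gives $|t|\le(G/m)\|X\|\,\|\beta-\beta^*\|$. Hence
$$R(\beta)\le\mathbf E[|t|U]\le A\|\beta-\beta^*\|,\qquad A:=(G/m)\,\mathbf E[\|X\|U],$$
and $A<\infty$ because Condition 2 makes $\mathbf E[U\mid X]$ bounded. Restrict the integral in (2) to $K:=\{\beta\in\mathcal B:\|\beta-\beta^*\|\le1/n\}$ and apply Jensen's inequality:
$$\mathrm{IC}_{n,\eta}\le\frac1n\,\mathbf E_{\beta\sim\Pi_0(\cdot\mid K)}[S_\beta]+\frac1{\eta n}\log\frac1{\Pi_0(K)} .$$
The first term has expectation at most $A/n$, and $\Pi_0(K)\ge(\kappa/n)^d$. ∎

Bound (4) also controls HKMG's misspecification metric $d_{\bar\eta}$. Indeed, by its definition, the central condition and $e^{-u}\ge1-u$,
$$d^2_{\bar\eta}(\beta^*,\beta)=\frac2{\bar\eta}\left(1-\frac{\mathbf E[e^{-\bar\eta L_\beta/2}]}{\sqrt{\mathbf E[e^{-\bar\eta L_\beta}]}}\right)\le\frac2{\bar\eta}\Bigl(1-\mathbf E[e^{-\bar\eta L_\beta/2}]\Bigr)\le R(\beta).$$
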